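\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[letterpaper]{geometry}

\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\title{Stable Voting and Dominant Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the main results of Holliday and Pacuit on Stable Voting: the method always has a winner, satisfies Stability for Winners with Tiebreaking, elects from the Smith set, and ignores candidates outside the Smith set when no two margins are equal. The last result, whose original proof is by far the longest, follows from a brief induction that uses neither the Smith criterion nor any lemma on how deleting a candidate affects defeats. The same induction shows that only the margins inside the Smith set need to be distinct.
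\end{abstract}

\section{Introduction}\label{Intro}

In the 2007 Glasgow City Council election, the voters of Govan chose among eleven candidates. Three of them beat each of the other eight head-to-head but formed a majority cycle among themselves. Had a single seat been at stake, could the presence of the eight have affected which of the three received it?

Questions of this kind motivate Stable Voting (SV), a recursively defined voting method due to \citet{HP2023b}. Their main results, stated as Propositions 2--6 and Corollaries 1--3 of the extended version of their paper, are that SV and its variant Simple Stable Voting (SSV) have the following properties:
\begin{itemize}
\item \textit{Existence and uniqueness}: there is always a winner, and there is just one if the election is uniquely weighted, i.e., has no tied margins.
\item \textit{Stability for Winners with Tiebreaking}: if some candidate beats an opponent and would win in that opponent's absence, then every winner is such a candidate.
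\item \textit{The Smith criterion}: every winner belongs to the Smith set. In particular, a Condorcet winner is the sole winner, and a Condorcet loser cannot win.
\item \textit{Independence of Smith-Dominated Alternatives} (ISDA): in a uniquely weighted election, deleting candidates outside the Smith set leaves the winner unchanged.
\end{itemize}
We prove all four, for both methods. The first two already had short proofs, and ours differ little from the originals. The simplification lies in the other two, above all in ISDA.

The only earlier proof of ISDA for SV that we know of is in the appendix of Holliday and Pacuit's paper. It rests on four prior results: the Condorcet criterion, the Smith criterion, a lemma on how the Smith set changes when a candidate is deleted, and a lemma on how defeats change. It then follows the match that determines the winner, and a hypothetical rival match, through elections with two candidates deleted, using the inductive hypothesis in both directions.

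We need none of those four results to prove ISDA, for two reasons. First, we work with an arbitrary \textit{dominant set} and compare the election directly with its restriction to that set. Dominance survives the deletion of any beaten candidate, so there is no need to keep track of which dominant set is smallest. Second, as soon as there is a candidate outside the dominant set, the election is decided by a match with a \textit{positive} margin, and for such matches the notion of defeat plays no role.

The ingredients have precedents. Dominant sets go back to \citet{Good1971} and \citet{Smith1973}. What we call claims underlie Holliday and Pacuit's definition of a stable candidate. In uniquely weighted elections, they are the positive ones among the \textit{critical edges} that \citet{DPT2026} use to prove that computing SV and SSV winners is PSPACE-complete. Our proof of the Smith criterion, like the original, deletes the opponent in the deciding match and applies induction. Finally, SV and SSV can disagree even in uniquely weighted elections \citep{HMNPW2026}, so a result for one does not automatically transfer to the other.

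Section~\ref{Defined} contains the definitions, and Section~\ref{Applied} illustrates the idea with the Govan election. All of the proofs are in Section~\ref{Benefits}. Section~\ref{Costs} shows what can go wrong with tied margins, and Section~\ref{Conclusion} concludes.

\section{Claims defined}\label{Defined}

Fix a profile of ranked ballots, possibly incomplete, over finitely many candidates. A \textit{match} is an ordered pair $(A,B)$ of distinct candidates. Its \textit{margin} $m(A,B)=-m(B,A)$ is the net number of voters preferring $A$ to $B$, and $A$ \textit{beats} $B$ if $m(A,B)>0$. Deleting candidates from the ballots does not alter the remaining margins.

Throughout, $X$ is a nonempty set of candidates, $X-B$ abbreviates $X\setminus\{B\}$, and $W(X)$ is the set of winners when the ballots are restricted to $X$. We call $X$ \textit{uniquely weighted} if distinct matches in $X$ have distinct margins. This property passes to subsets.

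For distinct $A,B\in X$, we say that $B$ \textit{defeats} $A$ in $X$ unless there is a sequence $A=C_0,C_1,\dots,C_k=B$ in $X$ with $m(C_i,C_{i+1})\geq m(B,A)$ for all $i<k$.

\begin{definition}[\citealt{HP2023b}]\label{SVdef}
The \textit{SV winners} are defined by recursion on $|X|$:
\begin{itemize}
\item If $|X|=1$, then $W(X)=X$.
\item Otherwise call a match $(A,B)$ in $X$ \textit{eligible} if $A\in W(X-B)$ and $B$ does not defeat $A$ in $X$. Then $W(X)$ consists of the first members of the eligible matches of largest margin.
\end{itemize}
The \textit{SSV winners} are defined in the same way, with the condition on defeat omitted.
\end{definition}

Unless stated otherwise, $W$ refers to either one of these two methods.

\begin{definition}
A \textit{claim} in $X$ is a match $(A,B)$ in $X$ such that $A$ beats $B$ and $A\in W(X-B)$. It is \textit{held by} $A$ \textit{against} $B$. It is \textit{strongest} if no claim in $X$ has a larger margin.
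\end{definition}

Claims make sense for any voting method. In these terms, Stability for Winners with Tiebreaking says that whenever there is a claim in $X$, every member of $W(X)$ holds one.

\begin{definition}
A nonempty set $S\subseteq X$ is \textit{dominant} in $X$ if every member of $S$ beats every member of $X\setminus S$. The \textit{Smith set} of $X$ is the smallest dominant set in $X$.\footnote{There is a smallest one because $X$ is dominant and dominant sets are nested: if $A\in S\setminus S'$ and $B\in S'\setminus S$ for dominant $S$ and $S'$, then $A$ and $B$ would beat each other.}
\end{definition}

\section{Claims applied}\label{Applied}

\begin{example}\label{Govan}
The Smith set in Govan was $S=\{\text{Dornan},\text{Flanagan},\text{Hunter}\}$. Dornan beat Flanagan by 602, Flanagan beat Hunter by 86, and Hunter beat Dornan by 21 \citep[Example~2]{HP2023b}. Whichever member of $S$ we delete, the winner among the other two loses to the deleted candidate. So there are no claims in $S$, and we must turn to negative margins. The largest of these belongs to the match (Dornan, Hunter), which is eligible, as the sequence Dornan, Flanagan, Hunter shows. Thus Dornan wins in $S$.

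Now restore one of the other eight candidates, say $E$. Then (Dornan, $E$) is a claim. It is the only one: deleting a member of $S$ leaves a Condorcet winner, who wins (Corollary~\ref{SmithCor}) but, as before, loses to the deleted candidate. So Dornan wins again, this time by a match with a positive margin.
\end{example}

We will see that this pattern is general. Adding outsiders to a uniquely weighted dominant set preserves its claims, and every new claim goes to the candidate who was already winning.

\section{Benefits of stability}\label{Benefits}

We begin with the two properties that come directly from Definition~\ref{SVdef}. These are the only places where defeat enters the proofs.

\begin{proposition}\label{Exists}
$W(X)\neq\varnothing$, and if $X$ is uniquely weighted, then $|W(X)|=1$.
\end{proposition}

\begin{proof}
By induction on $|X|$, the case $|X|=1$ being trivial. There is no cycle of defeats in $X$: if the defeat of $A$ by $B$ had the smallest margin in such a cycle, the rest of the cycle would show that $B$ does not defeat $A$.\footnote{This is the weakest-link argument of \citet{HP2023a} for Split Cycle. It is not needed for SSV.} Hence some $B\in X$ defeats no one. By the inductive hypothesis there is an $A\in W(X-B)$, and $(A,B)$ is eligible. So there is an eligible match of largest margin, and there is only one if $X$ is uniquely weighted.
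\end{proof}

\begin{proposition}\label{Strongest}
If there is a claim in $X$, then $W(X)$ is the set of holders of strongest claims in $X$. In particular, SV and SSV satisfy Stability for Winners with Tiebreaking.
\end{proposition}

\begin{proof}
If $A$ beats $B$, then the sequence $A,B$ shows that $B$ does not defeat $A$. So the claims are exactly the eligible matches with positive margin. If there are any, the eligible matches of largest margin are therefore the strongest claims.
\end{proof}

We need just one fact about dominant sets.

\begin{lemma}\label{Delete}
If $S$ is dominant in $X$, and $B\in X$ is beaten by some member of $X$, then $S-B$ is dominant in $X-B$.
\end{lemma}

\begin{proof}
Only nonemptiness could fail, and if $S=\{B\}$, then no member of $X$ beats $B$.
\end{proof}

The next proposition holds for any voting method, where as usual a voting method always selects at least one winner. It strengthens Proposition~4 of \citet{HP2023b}, which derives the Condorcet criterion from the same hypothesis.

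\begin{proposition}\label{Smith}
Let $W$ be any voting method satisfying Stability for Winners with Tiebreaking. If $S$ is dominant in $X$, then $W(X)\subseteq S$.
\end{proposition}

\begin{proof}
By induction on $|X|$, for all $S$ at once. We may assume there is some $E\in X\setminus S$. By the inductive hypothesis, a winner in $X-E$ belongs to $S$ and hence holds a claim against $E$. Thus every $A\in W(X)$ holds some claim $(A,B)$. By Lemma~\ref{Delete} and the inductive hypothesis, $A\in W(X-B)\subseteq S-B$.
\end{proof}

\begin{corollary}\label{SmithCor}
SV and SSV elect only members of the Smith set. A candidate who beats all others is the sole winner, and a candidate beaten by all others (there being at least one other) does not win.
\end{corollary}

\begin{proof}
Propositions~\ref{Exists} and \ref{Strongest} allow us to apply Proposition~\ref{Smith}. Take $S$ to be the Smith set, $\{A\}$, and $X-A$, respectively, where $A$ is the candidate in question.
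\end{proof}

We now come to ISDA, whose proof does not use Proposition~\ref{Smith} or its corollary.

\begin{proposition}\label{Restrict}
If $S$ is dominant in $X$, and $S$ is uniquely weighted, then $W(X)=W(S)$.
\end{proposition}

\begin{proof}
By induction on $|X|$, for all $S$ at once. We may assume $S\neq X$. By Proposition~\ref{Exists}, $W(S)=\{A\}$ for some $A$. For every $B\in X$ who is beaten by some member of $X$, Lemma~\ref{Delete} and the inductive hypothesis give
\[W(X-B)=W(S-B).\]
Claims can be held only against beaten candidates, so the claims in $X$ are exactly:
\begin{itemize}
\item[(i)] against members of $S$, the claims in $S$;
\item[(ii)] against each $B\in X\setminus S$, the match $(A,B)$, since here $S-B=S$ and $A$ beats $B$.
\end{itemize}
As $S\neq X$, there is a claim in $X$. Consider any strongest one. If it is of type (ii), then $A$ holds it. If it is of type (i), then it is also a strongest claim in $S$, so again $A$ holds it, by Proposition~\ref{Strongest} for $S$. Hence $W(X)=\{A\}$ by Proposition~\ref{Strongest} for $X$.
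\end{proof}

\begin{corollary}\label{ISDA}
Suppose the Smith set $S$ of $X$ is uniquely weighted, as it is whenever $X$ is. Then for both SV and SSV and every $B\in X\setminus S$,
\[W(X)=W(S)=W(X-B).\]
\end{corollary}

\begin{proof}
$S$ is dominant in both $X$ and $X-B$, so Proposition~\ref{Restrict} applies to both.
\end{proof}

This gives Proposition~6 and Corollary~3 of \citet{HP2023b}, with no assumption of distinctness for margins involving outsiders. In Example~\ref{Govan}, for instance, the three margins 602, 86, and 21 suffice to determine the winner among all eleven candidates.

\section{Costs of tied margins}\label{Costs}

Holliday and Pacuit note that when margins are tied, an outsider can break a tie among the members of the Smith set. One might hope that this is all an outsider can do, so that Proposition~\ref{Restrict} would hold whenever $S$ has a single winner. The following example shows otherwise, for both methods.

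\begin{example}\label{Ties}
Let $X=\{A,B,C,D,E\}$, with
\[m(A,D)=8,\qquad m(B,D)=6,\qquad m(B,E)=4,\]
and with margin 2 for each of $(A,B)$, $(B,C)$, $(C,A)$, $(D,C)$, $(A,E)$, $(C,E)$, and $(D,E)$.\footnote{Any even margins can be realized by ballots, using the construction of \citet{McGarvey1953}. To add 2 to $m(A,B)$ without affecting other pairs, add one ballot listing $A$, $B$, and then the rest, and one listing the rest in reverse order, then $A$, then $B$.} Every other candidate beats $E$, and the Smith set is $X-E$. We compute:
\begin{itemize}
\item In $\{A,B,C\}$, all three candidates win, by symmetry and Proposition~\ref{Exists}.
\item In $X-E$, the match $(A,D)$ is therefore a claim. It alone has the largest margin there, so $W(X-E)=\{A\}$.
\item In $X-D$, the same is true of $(B,E)$, so $W(X-D)=\{B\}$.
\item In $X$, it follows that $(A,D)$ is not a claim, while $(B,D)$, the next match by margin, is. So $W(X)=\{B\}$.
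\end{itemize}
Thus adding the Condorcet loser $E$ changes the sole winner from $A$ to $B$.
\end{example}

\section{Conclusion}\label{Conclusion}

Once winners are known to exist, the Smith criterion follows from Stability for Winners with Tiebreaking alone. ISDA follows from the sharper fact that the strongest claims win, together with uniqueness of the winner in the absence of tied margins. Neither argument depends on how a method otherwise decides an election with no claims, which is why one proof covers both SV and SSV. Example~\ref{Ties} leaves a natural question: for which patterns of tied margins inside the Smith set can outsiders overturn a sole winner?

\begin{thebibliography}{9}

\bibitem[Dickey et~al.(2026)]{DPT2026}
Ethan Dickey, Alexandros Psomas, and Athina Terzoglou. Stable Voting is PSPACE-complete. arXiv:2607.14366, 2026.

\bibitem[Good(1971)]{Good1971}
I.~J. Good. A note on Condorcet sets. \textit{Public Choice}, 10:97--101, 1971.

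\bibitem[Holliday et~al.(2026)]{HMNPW2026}
Wesley~H. Holliday, Milan Moss\'e, Chase Norman, Eric Pacuit, and Cynthia Wang. Stable Voting and the splitting of cycles. \textit{Proceedings of the AAAI Conference on Artificial Intelligence}, 40(20), 2026. arXiv:2512.00616.

\bibitem[Holliday and Pacuit(2023a)]{HP2023a}
Wesley~H. Holliday and Eric Pacuit. Split Cycle: A new Condorcet-consistent voting method independent of clones and immune to spoilers. \textit{Public Choice}, 197:1--62, 2023. arXiv:2004.02350.

\bibitem[Holliday and Pacuit(2023b)]{HP2023b}
Wesley~H. Holliday and Eric Pacuit. Stable Voting. \textit{Constitutional Political Economy}, 34:421--433, 2023. Numbering follows the extended version of February 11, 2023, arXiv:2108.00542.

\bibitem[McGarvey(1953)]{McGarvey1953}
David~C. McGarvey. A theorem on the construction of voting paradoxes. \textit{Econometrica}, 21(4):608--610, 1953.

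\bibitem[Smith(1973)]{Smith1973}
John~H. Smith. Aggregation of preferences with variable electorate. \textit{Econometrica}, 41(6):1027--1041, 1973.

\end{thebibliography}

\end{document}
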